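\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jxi}{\langle\xi\rangle}
\numberwithin{equation}{section}

\title[A short proof of stability in a quantum waveguide]{A short proof of the stable determination of a time-dependent scalar potential in a quantum waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the logarithmic stability estimate of Choulli, Kian and Soccorsi for the time-dependent potential of the Schr\"odinger equation in a periodic waveguide. It uses an explicit wave packet, the $L^2$ energy inequality and Fourier inversion. The same argument gives H\"older stability in the uniform norm, from lateral data alone, for Lipschitz potentials that need not be periodic.
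\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Statement of the problem and existing papers}
Let $\omega\subset\R^2$ be a bounded domain of class $C^2$, let $\Omega=\R\times\omega$, with points $x=(x_1,x')$, and let $T>0$. Writing $P=-i\partial_t-\Delta$, we study the problem
\begin{equation}\label{ibvp}
\left\{
\begin{array}{ll}
(P+V(t,x))u=0\quad&\mbox{in}\ Q=(0,T)\times\Omega,\\
u(0,\cdot)=u_0&\mbox{in}\ \Omega,\\
u=g&\mbox{on}\ \Sigma=(0,T)\times\partial\Omega.
\end{array}
\right.
\end{equation}
The potential $V$, which may be complex-valued, is to be recovered from the operator
\[
\Lambda_V:(g,u_0)\longmapsto\left(\partial_\nu u_{|\Sigma},u(T,\cdot)\right),
\]
where $\partial_\nu$ is the exterior normal derivative.

Uniqueness up to gauge for time-dependent potentials in the Schr\"odinger equation is due to Eskin \cite{Es}. Choulli, Kian and Soccorsi \cite{CKS} obtained logarithmic stability for \eqref{ibvp} when $V$ is periodic in $x_1$. They reduce the problem to one cell by the Floquet--Bloch--Gel'fand transform, and construct exponentially growing quasi-periodic solutions from a variant of H\"ahner's solution operator \cite{Ha}. Ben A\"icha \cite{BA} adapted this approach to an equation with a magnetic field.

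In bounded domains, Kian and Soccorsi \cite{KS} showed that time-dependent electric and magnetic potentials in fact depend H\"older continuously on the Dirichlet-to-Neumann map. They use solutions with a real phase and a two-term amplitude. We refer to \cite{KT} for manifolds and to \cite{KNV} for reconstruction formulas.

For time-independent coefficients there is a classical method based on travelling amplitudes. It was used by Rakesh and Symes \cite{RS} for the wave equation, and by Bellassoued and Choulli \cite{BC} and Bellassoued and Dos Santos Ferreira \cite{BD} for the Schr\"odinger equation. Mejri \cite{Me} and Bellassoued, Kian and Soccorsi \cite{BKS} carried it over to waveguides. Its counterpart in scattering theory is the high-velocity method of Enss and Weder \cite{EW}, which Weder \cite{We} applied to time-dependent potentials.

The ingredients of the present proof come from these works. The packet and its remainder bound are of the kind used in \cite{BC,BD,Me,BKS}, and the modulation transverse to the direction of propagation appears in \cite{KS}. The principle that a fast particle sees the potential at a single instant belongs to the high-velocity method. Our contribution is to combine them into a direct proof of the theorem of \cite{CKS}.

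\subsection{Main results and outline}
We keep the functional setting of \cite{CKS}. For $W$ in $\W=H^2(0,T;H^2(\Omega))$, put $\tau_0W=(W_{|\Sigma},W(0,\cdot))$. The space of data is $X_0=\tau_0\W$, with the norm
\[
\|(g,u_0)\|_{X_0}=\inf\{\|W\|_{\W};\ \tau_0W=(g,u_0)\},
\]
and the space of measurements is $X_1=L^2(\Sigma)\times L^2(\Omega)$. We also set $\Omega'=(0,1)\times\omega$ and $Q'=(0,T)\times\Omega'$. The result to be proved is \cite[Theorem 1.1]{CKS}.

\begin{theorem}[Choulli--Kian--Soccorsi]\label{thm1}
Let $M>0$, and let $V_1,V_2\in W^{2,\infty}(0,T;W^{2,\infty}(\Omega))$ be $1$-periodic in $x_1$, with
\[
\|V_j\|_{W^{2,\infty}(0,T;W^{2,\infty}(\Omega'))}\le M,\quad j=1,2.
\]
Suppose that $V_1=V_2$ on $\{0,T\}\times\Omega'$ and on $(0,T)\times(0,1)\times\partial\omega$. Put $\delta=\|\Lambda_{V_2}-\Lambda_{V_1}\|_{\B(X_0,X_1)}$. Then
\[
\|V_2-V_1\|_{L^2(Q')}\le C\left(\ln\frac1\delta\right)^{-2/5}\quad\mbox{if}\ 0<\delta<\gamma^*,
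\]
where the positive constants $C$ and $\gamma^*$ depend only on $T$, $\omega$ and $M$.
\end{theorem}

Most of these hypotheses will not be used, so we state what the proof actually gives. Let $N_V$ be the map $(g,0)\mapsto\partial_\nu u_{|\Sigma}$, acting from the subspace $\{u_0=0\}$ of $X_0$ into $L^2(\Sigma)$. We assume only that
\begin{equation}\label{lip}
V_j\in W^{1,\infty}(Q),\qquad \max_{|\alpha|\le1}\|\partial_{t,x}^\alpha V_j\|_{L^\infty(Q)}\le M,\quad j=1,2,
\end{equation}
and we work with the continuous representatives of $V_1$ and $V_2$.

\begin{theorem}\label{thm2}
Under \eqref{lip}, there is $C=C(T,\omega,M)$ such that
\begin{equation}\label{holder}
\|V_2-V_1\|_{L^\infty(Q)}\le C\,\|N_{V_2}-N_{V_1}\|^{1/42}.
\end{equation}
\end{theorem}

Theorem \ref{thm1} follows at once, with $\gamma^*=1$. Indeed, its hypotheses imply \eqref{lip} by periodicity, the set $Q'$ has finite measure, $\|N_{V_2}-N_{V_1}\|\le\delta$, and $\delta^{1/42}(\ln\frac1\delta)^{2/5}$ is bounded on $(0,1)$.

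The proof also covers the problem on one cell. For $\theta\in[0,2\pi)$, let $H^2_\theta(\Omega')$ consist of those $u\in H^2(\Omega')$ such that $\partial_{x_1}^mu(1,\cdot)=e^{i\theta}\partial_{x_1}^mu(0,\cdot)$ in $\omega$ for $m=0,1$. Define $N_{V,\theta}$ like $N_V$, with $\Omega'$, $(0,1)\times\partial\omega$ and $H^2_\theta(\Omega')$ in place of $\Omega$, $\partial\Omega$ and $H^2(\Omega)$. The next statement implies \cite[Theorem 1.2]{CKS} in the same way.

\begin{theorem}\label{thm3}
If $V_1,V_2$ satisfy \eqref{lip} and are $1$-periodic in $x_1$, then \eqref{holder} holds with $N_{V_j,\theta}$ in place of $N_{V_j}$, for every $\theta\in[0,2\pi)$ and with $C$ independent of $\theta$.
\end{theorem}

The idea is to send a packet across the guide at speed $2\lambda$, at a chosen time $s$. It stays in $\Omega$ for a time $O(\lambda^{-1})$, and this has two consequences. The packet is within $O(\lambda^{-1})$ of a true solution, whatever the potential, and the potential changes by only $O(\lambda^{-1})$ during the crossing. One integration by parts then estimates the Fourier transform of a localization of $(V_2-V_1)(s,\cdot)$.

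\begin{remark}
In comparison with \cite{CKS}, there is no fiber decomposition, no complex phase, no Faddeev-type operator and no exceptional set of frequencies. Part of the work in \cite{KS} is due to the magnetic potential. But even without it, that construction has a second amplitude, obtained by integrating the electric potential along rays and then differentiated, as well as a solution of the backward problem. We need neither. Both our boundary datum and our test function are explicit and independent of the potentials. We have not tried to optimize the exponent in \eqref{holder}.
\end{remark}

Section \ref{sec-bo} contains the energy inequality and checks that $\Lambda_V$ is well defined. The packet is introduced in Section \ref{sec-ogs}, and Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{sec-se}. Throughout, $C$ denotes constants depending only on $T$, $\omega$ and $M$. We write $\jxi=(1+|\xi|^2)^{1/2}$, and for functions we denote the norms of $L^2(\Omega)$ and $L^p(0,T;L^2(\Omega))$ by $\|\cdot\|$ and $\|\cdot\|_{p,2}$.

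\section{Boundary operator}\label{sec-bo}

Both results of this section are standard. Solutions are taken in
\[
Z=L^2(0,T;H^2(\Omega))\cap H^1(0,T;L^2(\Omega)),
\]
and $V$ stands here for any potential obeying the bound \eqref{lip}.

\begin{lemma}\label{energy}
If $r\in Z$ vanishes on $\Sigma$ and at $t=0$, then
\[
\|r\|_{\infty,2}\le2e^{MT}\|(P+V)r\|_{1,2}.
\]
\end{lemma}

\begin{proof}
Put $F=(P+V)r$, so that $\partial_tr=i(F+\Delta r-Vr)$. Since $\int_\Omega\Delta r\,\overline r\,dx$ is real,
\[
\frac{d}{dt}\|r\|^2\le2\|F\|\,\|r\|+2M\|r\|^2.
\]
Multiplying by $e^{-2Mt}$ and integrating, we see that $m=\max_te^{-Mt}\|r(t)\|$ satisfies $m^2\le2m\|F\|_{1,2}$.
\end{proof}

The following proposition serves only to give a meaning to $\Lambda_V$ and $N_V$.

\begin{proposition}\label{direct}
For each $(g,u_0)\in X_0$, problem \eqref{ibvp} has exactly one solution $u\in Z$, and $\Lambda_V\in\B(X_0,X_1)$.
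\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{energy}. For existence, let $A=-\Delta$ be the self-adjoint Dirichlet Laplacian in $L^2(\Omega)$. Any $v\in H_0^1(\omega)$ with $\Delta v\in L^2(\omega)$ satisfies $\|v\|_{H^2(\omega)}\le C\|\Delta v\|_{L^2(\omega)}$, see \cite[\S6.3, Theorem 4]{Ev}, and
\[
\|(k^2-\Delta)v\|_{L^2(\omega)}^2=k^4\|v\|_{L^2(\omega)}^2+2k^2\|\nabla v\|_{L^2(\omega)}^2+\|\Delta v\|_{L^2(\omega)}^2,\quad k\in\R.
\]
The Fourier transform in $x_1$ therefore gives $D(A)=H^2(\Omega)\cap H_0^1(\Omega)$, with equivalent norms. For $h\in H^1(0,T;L^2(\Omega))$, the Duhamel integral
\[
Kh(t)=i\int_0^te^{-i\sigma A}h(t-\sigma)\,d\sigma
\]
lies in $C([0,T];D(A))\cap C^1([0,T];L^2(\Omega))$ and solves $PKh=h$, see \cite[Proposition 4.1.6]{CH}. Its derivative is $\partial_tKh=ie^{-itA}h(0)+K\partial_th$.

Let $E=\{r\in C^1([0,T];L^2(\Omega));\ r(0)=0\}$, with norm $\|\partial_tr\|_{\infty,2}$, and put $Lr=K(Vr)$ for $r\in E$. Then
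\[
\|\partial_tLr(t)\|\le M(1+T)\int_0^t\|\partial_tr(\sigma)\|\,d\sigma.
\]
Hence $\|L^n\|_{\B(E)}\le C^n/n!$, and $I+L$ is invertible. Given $W\in\W$ with $\tau_0W=(g,u_0)$, set $F=-(P+V)W\in H^1(0,T;L^2(\Omega))$ and $r=(I+L)^{-1}KF$. Then $r=K(F-Vr)$, so $u=W+r$ solves \eqref{ibvp}. From $\|r\|_E\le C\|W\|_\W$ and $Ar=i\partial_tr+F-Vr$ we get $\|u\|_Z\le C\|W\|_\W$. The trace theorem now shows that $\Lambda_V$ is bounded.
\end{proof}

\section{Geometric optics packets}\label{sec-ogs}

Fix a real function $\chi\in C_0^\infty(-\frac12,\frac12)$ with $\chi(0)=1$ and $\int\chi^2=1$, and put $R=1+\sup_{x'\in\omega}|x'|$. Let
\begin{equation}\label{param}
\lambda\ge1,\qquad R/\lambda\le s\le T-R/\lambda,\qquad y_1\in\R,\qquad\xi\in\R^3.
\end{equation}
Choose a unit vector $\kappa\in\R^3$ orthogonal to both $\xi$ and $(1,0,0)$, and define
\begin{gather*}
H(t,x)=\chi(x_1-y_1)\,\chi\big(\kappa\cdot x-2\lambda(t-s)\big)\,e^{i\lambda(\kappa\cdot x-\lambda t)},\\
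G(t,x)=e^{-i\xi\cdot x}H(t,x).
\end{gather*}
In $\overline Q$, both functions vanish unless
\begin{equation}\label{supp}
|t-s|<R/\lambda\quad\mbox{and}\quad|x_1-y_1|<1/2.
\end{equation}
In particular, they vanish in $\Omega$ at $t=0$ and at $t=T$.

\begin{lemma}\label{packet}
We have
\begin{gather}
\|H\|_{1,2}+\|PH\|_{1,2}\le C\lambda^{-1},\qquad\|G\|_{1,2}+\|PG\|_{1,2}\le C\jxi^2\lambda^{-1},\label{small}\\
\|H\|_{L^2(\Sigma)}\le C\lambda^{-1/2},\qquad\|G\|_\W\le C\jxi^2\lambda^{11/2},\label{cost}\\
2\lambda\int_0^TG\overline H\,dt=\chi(x_1-y_1)^2e^{-i\xi\cdot x},\quad x\in\Omega.\label{product}
\end{gather}
\end{lemma}

\begin{proof}
With $\varphi=\lambda(\kappa\cdot x-\lambda t)$, every smooth amplitude $a$ satisfies
\[
P(ae^{i\varphi})=-e^{i\varphi}\big(i(\partial_t+2\lambda\kappa\cdot\nabla)a+\Delta a\big).
\]
By the choice of $\kappa$, the operator $\partial_t+2\lambda\kappa\cdot\nabla$ annihilates the amplitudes of $H$ and $G$. Thus $|H|+|PH|\le C$ and $|G|+|PG|\le C\jxi^2$, and \eqref{small} follows from \eqref{supp}.

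Each time derivative of $G$ costs a factor $C\lambda^2$, and each space derivative a factor $C\lambda\jxi$. The derivatives entering $\|G\|_\W$ are therefore bounded by $C\jxi^2\lambda^6$. Since \eqref{supp} defines subsets of $Q$ and of $\Sigma$ of measure at most $C/\lambda$, we obtain \eqref{cost}.

Finally, the integral in \eqref{product} may be taken over $\R$, and it is computed from $\int\chi^2=1$.
\end{proof}

\section{Stability estimate}\label{sec-se}

From now on, $V_1$ and $V_2$ satisfy \eqref{lip}, $V=V_2-V_1$ and $\gamma=\|N_{V_2}-N_{V_1}\|$.

\subsection{Auxiliary result}
With the parameters \eqref{param}, put $f(x)=\chi(x_1-y_1)^2\,V(s,x)$ for $x\in\Omega$, and $f=0$ elsewhere in $\R^3$. Let $\widehat f(\xi)=\int f(x)e^{-i\xi\cdot x}dx$.

\begin{lemma}\label{fourier}
For every $\xi\in\R^3$, we have $|\widehat f(\xi)|\le C\jxi^2\left(\lambda^{-1}+\gamma\lambda^6\right)$.
\end{lemma}

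\begin{proof}
Let $u_j$ solve \eqref{ibvp} with potential $V_j$ and data $\tau_0G=(G_{|\Sigma},0)$. The function $r_j=u_j-G$ has zero initial and lateral data, and $(P+V_j)r_j=-(P+V_j)G$. By Lemma \ref{energy} and \eqref{small},
\begin{equation}\label{rem}
\|r_j\|_{\infty,2}\le C\jxi^2\lambda^{-1},\quad j=1,2.
\end{equation}
The difference $w=u_1-u_2=r_1-r_2$ vanishes on $\Sigma$ and satisfies
\[
Pw=VG+V_2r_2-V_1r_1,\qquad\partial_\nu w_{|\Sigma}=(N_{V_1}-N_{V_2})\tau_0G.
\]
We multiply the first equation by $\overline H$, which vanishes at $t=0$ and $t=T$, and integrate by parts:
\[
\int_QVG\overline H=\int_Q(V_1r_1-V_2r_2)\overline H+\int_Q(r_1-r_2)\overline{PH}-\int_\Sigma\partial_\nu w\,\overline H.
\]
The first two terms on the right are bounded by $C\jxi^2\lambda^{-2}$, by \eqref{rem} and \eqref{small}. The last is bounded by $\gamma\|G\|_\W\|H\|_{L^2(\Sigma)}\le C\gamma\jxi^2\lambda^5$, by \eqref{cost}.

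On the left, replacing $V(t,x)$ by $V(s,x)$ causes an error of at most $C\lambda^{-2}$. Indeed, $|V(t,x)-V(s,x)|\le C/\lambda$ on the set \eqref{supp}, whose measure is at most $C/\lambda$. After this replacement the integral equals $\widehat f(\xi)/(2\lambda)$, by \eqref{product}. Multiplying by $2\lambda$ gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
As $\partial\omega$ is $C^2$, there is $\eps_0=\eps_0(T,\omega)\in(0,1)$ such that, for $0<\eps\le\eps_0$, each point of $\Omega$ lies in an open ball of radius $\eps$ contained in $\Omega$. We also require $\eps_0\le T/2$ and $R\eps_0^5\le1$.

Fix $(t,x)\in Q$ and $0<\eps\le\eps_0$. Choose $y$ with $x\in B(y,\eps)\subset\Omega$, and $s\in[\eps,T-\eps]$ with $|t-s|\le\eps$. Then \eqref{param} holds with $\lambda=\eps^{-6}$. Let $f$ be the function associated with $s$ and the first coordinate $y_1$ of $y$. Since $V$ is $C$-Lipschitz on the convex set $(0,T)\times B(y,\eps)$ and $\chi(0)=1$, we have
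\[
|f(z)-V(t,x)|\le C\eps,\quad z\in B(y,\eps).
\]
Take a fixed $\rho\in C_0^\infty(B(0,1))$ with $\int\rho=1$, and put $\rho_\eps=\eps^{-3}\rho(\cdot/\eps)$. The last inequality, Fourier inversion and Lemma \ref{fourier} give
\begin{align*}
|V(t,x)|&\le C\eps+|(\rho_\eps*f)(y)|\le C\eps+\int_{\R^3}|\widehat\rho(\eps\xi)|\,|\widehat f(\xi)|\,d\xi\\
&\le C\eps+C\eps^{-5}\left(\lambda^{-1}+\gamma\lambda^6\right)\le C\left(\eps+\gamma\eps^{-41}\right).
\end{align*}
If $0<\gamma\le\eps_0^{42}$, the choice $\eps=\gamma^{1/42}$ yields \eqref{holder}. If $\gamma=0$, we let $\eps\to0$. If $\gamma>\eps_0^{42}$, the bound $|V|\le2M$ suffices.\qed

\subsection{Proof of Theorem \ref{thm3}}
Extend functions on $\Omega'$ to $\Omega$ by the rule $u(x_1+1,x')=e^{i\theta}u(x_1,x')$. Elements of $H^2_\theta(\Omega')$ then become $H^2$ on every bounded portion of $\Omega$, and all norms and scalar products may be computed on any cell of length one.

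Lemma \ref{energy} holds on a cell, because the contributions of its two ends to $\int\Delta r\,\overline r\,dx$ cancel. Proposition \ref{direct} holds as well, with the expansion in the functions $e^{ikx_1}$, $k\in\theta+2\pi\Z$, in place of the Fourier transform in $x_1$. Given $y_1$, we use the cell $|x_1-y_1|<1/2$. The functions $G$ and $H$ vanish near its ends, so they satisfy the quasi-periodic conditions for every $\theta$ and produce no end terms in the integration by parts. The proofs of Lemma \ref{fourier} and Theorem \ref{thm2} thus apply unchanged, and none of their constants depends on $\theta$.\qed

\end{document}
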